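\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sph}{\mathbf{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\orn}{\mathrm{or}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
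\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recall}[equation]{Recollection}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Ring maps between higher real K-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient criterion for one higher real K-theory to admit a ring map to another, after enlarging the residue field of the target. The maps come from equivariant $\E_\infty$-maps between Lubin--Tate theories of different heights. It follows that, at every prime, the part of the stable stems detected by a higher real K-theory can only grow with the height and with the group. As an example, we answer a question of Hill: the quaternionic theories of all heights detect $\eta^3$, and indeed everything that $\tmf$ detects at the prime $2$.
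\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The cube of the Hopf map $\eta$ is zero in $\pi_3\KO$, but not in $\pi_3\tmf$. After chromatic localisation at the prime $2$, both spectra become \emph{higher real K-theories}: homotopy fixed points $E^{hG}$ of a Lubin--Tate theory $E$ under a finite group of symmetries of its formal group. For $\KO$ the height is $1$ and the group is $C_2$. For $\tmf$ the height is $2$ and the group contains the quaternion group $Q_8$.

Hill \cite{hill} proved that no cyclic $2$-group detects $\eta^3$, at any height. This leaves the group $Q_8$, which acts at the heights $n\equiv 2 \bmod 4$. He asked whether $\eta^3$ is detected at each of these heights \cite[\S1]{hill}.

This is an instance of a general problem: does a higher real K-theory detect everything that is detected at a lower height? A ring map from the higher theory to the lower one would settle the matter, and in this article we construct such maps. Write $E(k,\Gamma)$ for the Lubin--Tate theory of a formal group $\Gamma$ over a perfect field $k$ of characteristic $p$.

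\begin{theoremalph}[Theorem~\ref{thm:equivariant}]\label{A}
Let $\Gamma$ be a formal group of height $n$ over an algebraically closed field $k$, let $G\subseteq\Aut(\Gamma)$ be a finite subgroup, and let $m$ be the dimension of the $\Q_p$-algebra that $G$ generates in $\End(\Gamma)\otimes\Q$. Suppose that $1\le h\le n$ and $h\equiv n \bmod m$. Then there are an algebraically closed field $L\supseteq k$, a formal group $\Gamma'$ of height $h$ over $L$ with a faithful $G$-action, and a $G$-equivariant map of $\E_\infty$-rings
\[
E(k,\Gamma)\longrightarrow E(L,\Gamma').
\]
\end{theoremalph}

Comparisons between Lubin--Tate theories of different heights through the connected--\'etale sequence are due to Torii \cite{torii} and Stapleton \cite{stapleton}, and our construction relies on Lurie's spectral deformation theory \cite{ec2}. The point of Theorem~\ref{A} is that $G$ fixes the residue field of the target and acts faithfully on its formal group. To arrange this, we find points of height $h$ in Lubin--Tate space that are fixed by all of $G$. For cyclic groups, such points are provided by Drinfeld's formal modules \cite{drinfeld}. For $Q_8$ there are no fixed points in characteristic zero, and we construct them in characteristic $p$.

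Passing to homotopy fixed points accounts for every case in which a ring map exists. Say that two faithful actions of a finite group $H$ on formal groups have the \emph{same type} if the same elements of $\Q_p[H]$ act as zero. This is automatic when $H$ is a $p$-group.

\begin{theoremalph}[Theorem~\ref{thm:classification}]\label{B}
Let $\Gamma$ and $\Gamma'$ be formal groups of heights $n$ and $h$ over algebraically closed fields $k$ and $k'$, and let $G\subseteq\Aut(\Gamma)$ and $H\subseteq\Aut(\Gamma')$ be finite subgroups. There is a ring map
\[
E(k,\Gamma)^{hG}\longrightarrow E(L,\Gamma'_L)^{hH}
\]
for some algebraically closed $L\supseteq k'$ if and only if $h\le n$ and there is an injection $H\to G$ for which the actions of $H$ on $\Gamma$ and $\Gamma'$ have the same type. This holds both for maps of $\E_\infty$-rings and for maps of homotopy ring spectra.
\end{theoremalph}

The field extension cannot be omitted: if $h<n$, then $L$ has to be uncountable. However, it makes no difference to which elements of $\pi_*\Sph$ are detected. For a finite group $G$ of automorphisms of the pair $(k,\Gamma)$, let $G_p$ be a Sylow $p$-subgroup of the subgroup that acts trivially on $k$.

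\begin{theoremalph}[Theorem~\ref{thm:monotone} and Corollary~\ref{cor:hill}]\label{C}
Let $E^{hG}$ and $(E')^{hH}$ be higher real K-theories of heights $n$ and $h$ at the same prime $p$. If $h\le n$ and $H_p$ is isomorphic to a subgroup of $G_p$, then every element of $\pi_*\Sph$ detected by $(E')^{hH}$ is detected by $E^{hG}$.

At the prime $2$, the theory $E^{hG}$ detects $\eta^3$ if and only if $G_2\cong Q_8$. In that case it detects every $2$-primary element that $\tmf$ detects.
\end{theoremalph}

The ``only if'' in the second part is Hill's theorem, and the ``if'' answers his question. Earlier detection results that hold across heights come from Real bordism. For the group $C_2$, Li--Shi--Wang--Xu \cite{lswx} and Hahn--Shi \cite{hahnshi} show that specific families are detected from an explicit height onwards. For cyclic $2$-groups, Beaudry--Hill--Shi--Zeng \cite{bhsz} build Lubin--Tate theories from quotients of norms of Real bordism. A different comparison of heights, which passes to a quotient group and concerns slice spectral sequences, is due to Meier--Shi--Zeng \cite{msz}. Theorem~\ref{C} applies to all primes, groups and homotopy classes, and its first part needs no spectral sequence computation.

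\subsection*{Outline}

In \S\ref{sec:algebra}, we study a formal group with an action of the maximal order of a division algebra. The main result is Proposition~\ref{prop:deformation}, an explicit equivariant deformation along which the height drops.

In \S\ref{sec:topology}, we lift this deformation to a map of $\E_\infty$-rings and prove Theorem~\ref{A}. In \S\ref{sec:classification}, we recover the stack $\Spec(\pi_0E)/G$ from the ring spectrum $E^{hG}$ and prove Theorem~\ref{B}. In \S\ref{sec:applications}, we prove Theorem~\ref{C} and give examples.

\subsection*{Conventions}
\begin{itemize}
\item We fix a prime $p$. Formal groups are commutative and one-dimensional. Those over fields of characteristic $p$ have finite height.
\item The group $\Aut(\Gamma)$ consists of automorphisms over $k$, while $\Aut(k,\Gamma)$ may also act on $k$. The $\E_\infty$-ring $E(k,\Gamma)$ is functorial in the pair $(k,\Gamma)$ by the Goerss--Hopkins--Miller theorem \cite{gh}, \cite[\S5]{ec2}.
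\item We put $D(\Gamma)=\End(\Gamma)\otimes\Q$. Over an algebraically closed field, this is a central division algebra over $\Q_p$ with maximal order $\End(\Gamma)$.
\item A $G$-action on an object of an $\infty$-category is a functor out of $BG$, and equivariant maps are natural transformations.
\item A ring spectrum $R$ \emph{detects} $\alpha\in\pi_*\Sph$ if the unit sends $\alpha$ to a nonzero element of $\pi_*R$. The kernel of $\pi_*\Sph\to\pi_*R$ is its \emph{Hurewicz kernel}.
\end{itemize}

\section{Division algebras acting on formal groups}\label{sec:algebra}

Throughout this section, $k$ is an algebraically closed field of characteristic $p$, and $\Gamma$ is a formal group of height $n$ over $k$. We write $W=W(k)$, with Frobenius $\sigma$.

\subsection{The type of an action}

\begin{mydef}
Let $G$ be a finite group acting faithfully on $\Gamma$. The \emph{type} of the action is the kernel of $\Q_p[G]\to D(\Gamma)$. We write $\Delta$ for the image of this map.
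\end{mydef}

A finite-dimensional subalgebra of a division algebra is a division algebra. So $\Delta$ is a division algebra, and the type is a maximal two-sided ideal.

\begin{example}\label{ex:pgroups}
By Hewett's classification \cite{hewett}, a finite $p$-subgroup of $\Aut(\Gamma)$ is cyclic, or else $p=2$ and it is $Q_8$. In each case $\Q_p[G]$ has exactly one simple factor in which $G$ embeds. For $C_{p^r}$ it is $\Q_p(\zeta_{p^r})$, and for $Q_8$ it is the quaternion division algebra over $\Q_2$. Thus all faithful actions of a given $p$-group have the same type.
\end{example}

\begin{lemma}\label{lem:conjugate}
Let $\Gamma_1$ and $\Gamma_2$ be formal groups of the same height over $k$, with faithful $G$-actions of the same type. Then $E(k,\Gamma_1)$ and $E(k,\Gamma_2)$ are equivalent as $\E_\infty$-rings with $G$-action.
\end{lemma}

\begin{proof}
As $k$ is algebraically closed, we may take both formal groups to be the Honda formal group $\Gamma_0$. It is defined over $\F_p$, and its Frobenius endomorphism $S$ is a uniformiser of $D(\Gamma_0)$. The two actions give two embeddings $\Delta\to D(\Gamma_0)$. By the Skolem--Noether theorem, they are conjugate by an element $S^iu$ with $u\in\Aut(\Gamma_0)$.

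The Frobenius of $k$ is an automorphism of the pair $(k,\Gamma_0)$. It acts on $\End(\Gamma_0)$ as conjugation by $S^{\pm1}$. The two homomorphisms $G\to\Aut(k,\Gamma_0)$ are therefore conjugate, and the claim follows from the functoriality of Lubin--Tate theory.
\end{proof}

\begin{notation}
Let $R_0=\pi_0E(k,\Gamma)/p\cong k[[u_1,\dots,u_{n-1}]]$, and let $\widehat{\G}_0$ be the universal deformation of $\Gamma$ over $R_0$. The group $\Aut(\Gamma)$ acts on the pair $(R_0,\widehat{\G}_0)$.
\end{notation}

The type of an action is constant along its fixed locus.

\begin{lemma}\label{lem:rigidity}
Let $G\subseteq\Aut(\Gamma)$ be finite, and let $x\colon R_0\to L$ be a $G$-invariant ring homomorphism to an algebraically closed field. Then $x^*\widehat{\G}_0$ has height at most $n$. The induced action of $G$ on it is faithful and has the same type as the action on $\Gamma$.
\end{lemma}

\begin{proof}
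The coefficient of degree $p^n$ in the $p$-series of $\widehat{\G}_0$ is a unit, which bounds the height.

The map $x$ factors through the quotient $\bar R$ of $R_0$ by the elements $gy-y$, for $g\in G$ and $y\in R_0$. This is a complete local noetherian ring with residue field $k$, and $G$ acts on $\widehat{\G}_{0,\bar R}$ by automorphisms over $\bar R$. By rigidity \cite[Lm.1.1.3]{katz}, the reduction map $\End(\widehat{\G}_{0,\bar R})\to\End(\Gamma)$ is injective. Hence any element of $\Z_p[G]$ that is zero on $\Gamma$ is zero on $x^*\widehat{\G}_0$.

It follows that $\Q_p[G]\to D(x^*\widehat{\G}_0)$ factors through $\Delta$. The resulting map out of $\Delta$ is unital, so it is injective. This proves both remaining claims.
\end{proof}

\subsection{The Cartier module}

Let $\Delta\subseteq D(\Gamma)$ be a $\Q_p$-subalgebra, and let $m$ be its dimension. We use the standard description of its maximal order $\O$, which is contained in $\End(\Gamma)$.

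\begin{notation}\label{not:order}
Let $\F_{p^f}$ be the residue field of $\O$, and choose a subring $\O_0\cong W(\F_{p^f})$ lifting it. Choose a uniformiser $\Pi$ that normalises $\O_0$. Define $e$ and $j\in\Z/f$ by
\[
\Pi^e\O=p\O,\qquad \Pi c=\sigma^j(c)\Pi\quad(c\in\O_0).
\]
Then $\O$ is free of rank $e$ as a right $\O_0$-module, and $m=ef$. The numbers $e$, $f$ and $j$ depend only on $\Delta$.
\end{notation}

Let $M$ be the covariant Cartier--Dieudonn\'e module of $\Gamma$. It is a free $W$-module of rank $n$. The operator $V$ is $\sigma^{-1}$-linear, injective and topologically nilpotent, and $M/VM$ is one-dimensional. The ring $\O$ acts $W$-linearly and commutes with $F$ and $V$.

Since $\O_0\otimes_{\Z_p}W$ is a product of copies of $W$, the module $M$ is a sum of eigenspaces for $\O_0$. Choose an eigenvector $x_0\notin VM$, with character $\chi_0\colon\O_0\to W$, and put
\[
x_i=V^ix_0,\qquad \chi_i=\chi_0\circ\sigma^{-i}.
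\]
Then $x_i$ is an eigenvector with character $\chi_i$, and it generates $V^iM/V^{i+1}M$. Note that $\chi_f=\chi_0$.

\begin{prop}\label{prop:module}
The number $a=n/e$ is an integer, and the following hold.
\begin{enumerate}[label=\upshape(\arabic*)]
\item We have $\Pi M=V^aM$, so $x_0,\dots,x_{a-1}$ is a basis of $M/\Pi M$.
\item The elements $x_i$ define an isomorphism of $\O\otimes_{\Z_p}W$-modules
\[
\bigoplus_{i=0}^{a-1}\O\otimes_{\O_0,\chi_i}W\xrightarrow{\ \cong\ }M.
\]
\item We have $a\equiv j \bmod f$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $V$ is nilpotent on the $n$-dimensional space $M/pM$, with one-dimensional cokernel. So $pM=V^nM$, and the only $V$-stable submodules of $M$ that contain $pM$ are the $V^iM$ with $0\le i\le n$. The submodule $\Pi M$ is one of these. It has colength $n/e$ because $\Pi^eM=pM$. This proves (1).

By (1), the map in (2) is surjective modulo $\Pi$, hence surjective. Both sides are free $W$-modules of rank $ea=n$, so it is an isomorphism.

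For (3), note that $\Pi x_0$ generates $\Pi M/\Pi VM=V^aM/V^{a+1}M$. The ring $\O_0$ acts on this quotient through $\chi_a$. On the other hand, $c\Pi x_0=\Pi\sigma^{-j}(c)x_0$, so it acts on $\Pi x_0$ through $\chi_j$. Thus $\chi_a\equiv\chi_j \bmod p$, which forces $a\equiv j \bmod f$.
\end{proof}

\begin{cor}\label{cor:congruence}
If $\Delta$ embeds in $D(\Gamma)$ and in $D(\Gamma')$ for formal groups of heights $n$ and $h$ over algebraically closed fields, then $n\equiv h \bmod m$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:module}\,(3), both heights are congruent to $ej$ modulo $ef$.
\end{proof}

\subsection{An equivariant deformation}

We deform $\Gamma$ by composing its Frobenius with a unipotent automorphism, a method that goes back to Norman--Oort \cite{normanoort}. Zink's theory of displays is a convenient language for this.

\begin{recall}\label{rec:displays}
Let $R$ be an $\F_p$-algebra. A \emph{display} over $R$ is a quadruple $(N,N',F,V^{-1})$; we use the word for the 3n-displays of \cite[Df.1]{zink}, with no nilpotence condition. Here $N$ is a finite projective $W(R)$-module, and $N'\subseteq N$ is the preimage of a direct summand of $N\otimes_{W(R)}R$. The maps $F\colon N\to N$ and $V^{-1}\colon N'\to N$ are $\sigma$-linear. The image of $V^{-1}$ generates $N$, and
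\[
V^{-1}({}^Vw\cdot y)=w\,Fy\qquad(w\in W(R),\ y\in N).
\]
We need three facts.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Over a perfect field, displays are the same as Dieudonn\'e modules, with $N'=VN$ \cite[Pr.15]{zink}.
\item A display functorially determines a smooth formal group with Lie algebra $N/N'$, and this construction commutes with base change \cite[\S3.1, Th.81]{zink}.
\item Over a perfect field, the Cartier module of this formal group is the $V$-adic completion of $N$, by the presentation in \cite[Pr.90]{zink}. Equivalently, it is the quotient of $N$ by the largest summand on which $V$ is bijective.
\end{enumerate}
\end{recall}

\begin{prop}\label{prop:deformation}
Suppose that $n>m$. Then $\Gamma$, together with its $\O$-action, deforms to a formal group over $k[[t]]$ whose generic fibre has height $n-m$.
\end{prop}

\begin{proof}
The assumption says that $a>f$. So both $0$ and $f$ index summands in Proposition~\ref{prop:module}\,(2), and these two summands are isomorphic because $\chi_f=\chi_0$. We obtain an $\O\otimes W$-linear endomorphism $\theta$ of $M$ with
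\[
\theta(x_f)=x_0,\qquad \theta(x_i)=0\quad(0\le i<a,\ i\ne f).
\]
It satisfies $\theta^2=0$.

Let $(N,N',F,V^{-1})$ be the base change to $k[[t]]$ of the display of $\Gamma$. Put $\gamma=1+[t]\theta$, an $\O$-linear automorphism of $N$. The quadruple
\[
(N,\ N',\ \gamma F,\ \gamma V^{-1})
\]
is again a display, and $\O$ acts on it by endomorphisms. Setting $t=0$ recovers the display of $\Gamma$. By Recollection~\ref{rec:displays}, it defines a one-dimensional formal group over $k[[t]]$ with an $\O$-action, which deforms $\Gamma$.

We compute its height over an algebraic closure $L$ of $k((t))$. The Dieudonn\'e module there is $M_L=M\otimes_WW(L)$, with Verschiebung
\[
V_t=V\circ\gamma^{-1}=V\circ(1-[t]\theta).
\]
On the basis $x_0,\dots,x_{a-1}$ of $M_L/\Pi M_L$, in which $x_a=0$, this reads
\[
V_tx_i=x_{i+1}\quad(i\ne f),\qquad V_tx_f=x_{f+1}-t^{1/p}x_1 .
\]
The span of the $x_i$ with $i>f$ is stable under $V_t$, and $V_t$ is nilpotent on it. Modulo this span, the image of $V_t$ is spanned by $x_1,\dots,x_f$, and $V_t$ permutes the lines through these $f$ vectors cyclically. So the largest summand of $M_L/\Pi M_L$ on which $V_t$ is bijective has dimension $f$.

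Now write $M_L=M'\oplus M''$, with $V_t$ bijective on $M'$ and topologically nilpotent on $M''$. This decomposition is unique, hence stable under $\O$. We have just shown that $M'/\Pi M'$ has dimension $f$. As $\Pi$ is injective and $\Pi^e\O=p\O$, the rank of $M'$ is $ef=m$. By Recollection~\ref{rec:displays}\,(3), the generic fibre has height equal to the rank of $M''$, which is $n-m$.
\end{proof}

\begin{cor}\label{cor:point}
Let $G\subseteq\Aut(\Gamma)$ be a finite subgroup that generates $\Delta$, and suppose that $n>m$. Then there are an algebraically closed field $L\supseteq k$ and a $G$-invariant homomorphism $x\colon R_0\to L$ such that $x^*\widehat{\G}_0$ has height $n-m$.
\end{cor}

\begin{proof}
The deformation of Proposition~\ref{prop:deformation} is classified by a map $R_0\to k[[t]]$. Every element of $G\subseteq\O^\times$ lifts to an automorphism of this deformation, so the classifying map is $G$-invariant. Compose it with the inclusion of $k[[t]]$ into an algebraic closure of $k((t))$.
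\end{proof}

\section{Equivariant maps of Lubin--Tate theories}\label{sec:topology}

The usual universal property of $E(k,\Gamma)$ describes maps into $K(n)$-local rings, and so does not apply to a target of smaller height. In \S\ref{ssec:universal}, we obtain one that does by regarding $E(k,\Gamma)$ as a deformation of the whole family over $R_0$. We use it in \S\ref{ssec:construction} to prove Theorem~\ref{A}.

\subsection{A universal property at lower heights}\label{ssec:universal}

Let $B$ be a noetherian $\F_p$-algebra that is finite over its Frobenius, and let $\G_B$ be a $p$-divisible group over $B$. Following \cite[\S3]{ec2}, we call $\G_B$ \emph{nonstationary} if, at every point $y$ of $\Spec B$, no nonzero derivation $B\to\kappa(y)$ induces the trivial first-order deformation of the fibre at $y$.

\begin{recall}\label{rec:lurie}
Suppose that $\G_B$ is nonstationary of dimension one. Lurie associates to $(B,\G_B)$ an $\E_\infty$-ring $B^{\orn}$, the orientation classifier of its universal spectral deformation. This is functorial for isomorphisms of pairs. We use the following results of \cite{ec2}.
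\begin{enumerate}[label=\upshape(\arabic*)]
\item Let $A=E(L,\Gamma')$ be a Lubin--Tate theory. Let $\mathcal D(A)$ be the space of quadruples consisting of
\begin{itemize}
\item a $p$-divisible group $\G$ over $A$,
\item an orientation of its identity component,
\item a ring homomorphism $x\colon B\to L$, and
\item an isomorphism $\G_L\cong x^*\G_B$.
\end{itemize}
There is a map $\mathcal D(A)\to\Map_{\E_\infty}(B^{\orn},A)$, natural for isomorphisms of $A$ and of $(B,\G_B)$. This combines the universal property of the spectral deformation ring \cite[Th.3.4.1]{ec2}, applied to $A$ with the topology of its maximal ideal, with that of the orientation classifier \cite[\S4.3]{ec2}.
\item The ring $B^{\orn}$ is even and weakly periodic, and $\pi_0B^{\orn}$ is the classical deformation ring $B^{\cl}$ \cite[Th.6.0.3]{ec2}. This ring is noetherian, surjects onto $B$, and is complete along the kernel. The Quillen formal group of $B^{\orn}$ is the identity component of the universal deformation.
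\item For $A$ as in (1), there is a $p$-divisible group $\G^Q_A$ over $A$, natural in $A$. Its identity component is the Quillen formal group, with its tautological orientation, and its reduction to $L$ is $\Gamma'[p^\infty]$ \cite[\S4.6]{ec2}.
\item Let $A$ be any complex periodic $K(n)$-local $\E_\infty$-ring. Then the space $\Map_{\E_\infty}(E(k,\Gamma),A)$ is discrete. Its points are the maps of pairs from $(k,\Gamma)$ to the Quillen formal group over $\pi_0A/I_n$, where $I_n$ is the Landweber ideal \cite[Th.5.0.2]{ec2}.
\end{enumerate}
\end{recall}

We return to $\Gamma$ over an algebraically closed field $k$. Since $R_0$ is complete, the universal deformation of $\Gamma[p^\infty]$ is a $p$-divisible group $\G_0$ over $\Spec R_0$. Its identity component is $\widehat{\G}_0$, and $\Aut(\Gamma)$ acts on the pair $(R_0,\G_0)$.

\begin{prop}\label{prop:identify}
The $p$-divisible group $\G_0$ is nonstationary, and there is an $\Aut(\Gamma)$-equivariant equivalence of $\E_\infty$-rings $E(k,\Gamma)\to R_0^{\orn}$.
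\end{prop}

\begin{proof}
As $k$ is perfect, $R_0$ is finite over its Frobenius, and $\Omega^1_{R_0}$ is free on $du_1,\dots,du_{n-1}$. The first-order deformation attached to a derivation is classified by its composite with the Kodaira--Spencer map
\[
\omega_{\G_0}\otimes\omega_{\G_0^\vee}\longrightarrow\Omega^1_{R_0};
\]
see \cite[\S4]{illusie}. This map is surjective at the closed point because $\G_0$ is the universal deformation in characteristic $p$. By Nakayama's lemma it is surjective, so $\G_0$ is nonstationary.

By Recollection~\ref{rec:lurie}\,(2), the ring $R_0^{\cl}$ is complete local noetherian with residue field $k$. Let $C$ be an artinian local ring with residue field $k$. The local maps $R_0^{\cl}\to C$ that induce the identity of $k$ classify $p$-divisible groups over $C$ whose reduction is identified with $\G_0\otimes_{R_0}k=\Gamma[p^\infty]$. So $R_0^{\cl}$ is the Lubin--Tate ring.

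It follows that $R_0^{\orn}$ is an even periodic ring whose formal group is the universal deformation of $\Gamma$. In particular it is $K(n)$-local. The identification of its formal group modulo $I_n$ with $(k,\Gamma)$ is $\Aut(\Gamma)$-equivariant. By Recollection~\ref{rec:lurie}\,(4), it defines a fixed point in the discrete space of maps $E(k,\Gamma)\to R_0^{\orn}$, that is, an equivariant map. This map is an isomorphism on homotopy groups by the universal property of the Lubin--Tate ring.
\end{proof}

\subsection{Constructing the maps}\label{ssec:construction}

Every fixed point of Lubin--Tate space in characteristic $p$ lifts to an equivariant map of $\E_\infty$-rings.

\begin{prop}\label{prop:lift}
Let $G\subseteq\Aut(\Gamma)$ be finite, and let $x\colon R_0\to L$ be a $G$-invariant homomorphism to an algebraically closed field. Give $\Gamma'=x^*\widehat{\G}_0$ the induced $G$-action. Then there is a $G$-equivariant map of $\E_\infty$-rings
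\[
E(k,\Gamma)\longrightarrow E(L,\Gamma').
\]
\end{prop}

\begin{proof}
Since $x$ is invariant, $G$ acts on the $p$-divisible group $x^*\G_0$ by automorphisms over $L$. Over a perfect field the connected--\'etale sequence has a unique splitting. We therefore have a $G$-equivariant isomorphism
\begin{equation}\label{eq:split}
x^*\G_0\cong\Gamma'[p^\infty]\oplus\underline{\Lambda}_L ,
\end{equation}
where $\Lambda$ is a finite sum of copies of $\Q_p/\Z_p$ with a $G$-action, and $\underline{\Lambda}$ is the associated constant $p$-divisible group.

Let $A=E(L,\Gamma')$, with $G$ acting through $\Gamma'$, and put
\[
\G=\G_A^Q\oplus\underline{\Lambda}_A .
\]
The identity component of $\G$ is that of $\G_A^Q$, so it has the tautological orientation. The construction is functorial in $A$ and in $\Lambda$. Hence it gives a homotopy $G$-fixed point in the space of oriented $p$-divisible groups over $A$.

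The reduction of $\G$ to $L$ is the right-hand side of \eqref{eq:split}. The two remaining pieces of data in Recollection~\ref{rec:lurie}\,(1) are the map $x$ and the isomorphism \eqref{eq:split}. These live in a set and in an ordinary groupoid, so their $G$-invariance involves no further coherences. We obtain a point of $\mathcal D(A)^{hG}$, where $G$ acts on both $A$ and $(R_0,\G_0)$.

By naturality, its image lies in $\Map_{\E_\infty}(R_0^{\orn},A)^{hG}$, which is the space of equivariant maps. Precompose with the equivalence of Proposition~\ref{prop:identify}.
\end{proof}

\begin{theorem}\label{thm:equivariant}
Let $\Gamma$ have height $n$ over an algebraically closed field $k$, and let $G\subseteq\Aut(\Gamma)$ be a finite subgroup that generates an algebra of dimension $m$. Suppose that $1\le h\le n$ and $h\equiv n \bmod m$. Then there are an algebraically closed field $L\supseteq k$, a formal group $\Gamma'$ of height $h$ over $L$ with a faithful $G$-action of the same type, and a $G$-equivariant map of $\E_\infty$-rings $E(k,\Gamma)\to E(L,\Gamma')$.
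\end{theorem}

\begin{proof}
We use induction on $(n-h)/m$. If $h=n$, take the identity. Otherwise $n>m$, and Corollary~\ref{cor:point} and Proposition~\ref{prop:lift} give an equivariant map to a Lubin--Tate theory of height $n-m$ over an algebraically closed field. By Lemma~\ref{lem:rigidity}, the action of $G$ on the new formal group is faithful and of the same type. In particular it again generates an algebra of dimension $m$, so the inductive hypothesis applies to it.
\end{proof}

\section{The existence of ring maps}\label{sec:classification}

To obstruct ring maps, we need to recover the group $G$ from the ring spectrum $E^{hG}$. Complex bordism does this.

\subsection{The stack of a higher real K-theory}

Let $\MUP$ be periodic complex bordism, and let $\M_\FG$ be the moduli stack of formal groups. If $R$ is a homotopy commutative ring spectrum, then $\MUP_0R$ is a commutative algebra in $\MUP_0\MUP$-comodules. It therefore defines a stack $\M_R$ that is affine over $\M_\FG$. A map of homotopy ring spectra $R\to R'$ induces a map $\M_{R'}\to\M_R$ over $\M_\FG$.

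\begin{prop}\label{prop:stack}
Let $E=E(k,\Gamma)$, and let $G\subseteq\Aut(\Gamma)$ be finite. Then there is an equivalence
\[
\M_{E^{hG}}\cong\Spec(\pi_0E)/G
\]
of stacks over $\M_\FG$.
\end{prop}

\begin{proof}
Put $\X=\Spec(\pi_0E)/G$. Mathew--Meier show that $\X\to\M_\FG$ is affine \cite[\S6.2]{mm}, and that global sections over its spectral refinement commute with colimits \cite[Th.4.1]{mm}. So $\MUP\otimes E^{hG}$ is computed by the descent spectral sequence of the affine scheme $\X\times_{\M_\FG}\Spec\MUP_0$. Thus $\MUP_0(E^{hG})$ is the ring of functions on this scheme; see also Carrick--Davies--van Nigtevecht \cite[\S3.3, \S4.1]{cdvn}. The same holds for each tensor power of $\MUP$, so the identification respects descent data. The claim follows, since both stacks are affine over $\M_\FG$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:classification}
Let $\Gamma$ and $\Gamma'$ have heights $n$ and $h$ over algebraically closed fields $k$ and $k'$ of characteristic $p$. Let $G\subseteq\Aut(\Gamma)$ and $H\subseteq\Aut(\Gamma')$ be finite subgroups. The following are equivalent.
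\begin{enumerate}[label=\upshape(\alph*)]
\item For some algebraically closed $L\supseteq k'$, there is a map of $\E_\infty$-rings
\[
E(k,\Gamma)^{hG}\longrightarrow E(L,\Gamma'_L)^{hH}.
\]
\item For some such $L$, there is a map of homotopy ring spectra of this form.
\item We have $h\le n$, and there is an injection $\iota\colon H\to G$ for which the actions of $H$ on $\Gamma$ and on $\Gamma'$ have the same type.
\end{enumerate}
If $H$ is a $p$-group, then the condition on types in {\upshape(c)} can be omitted.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

Assume (b), and write $E=E(k,\Gamma)$ and $E'=E(L,\Gamma'_L)$. By Proposition~\ref{prop:stack}, we obtain maps of stacks over $\M_\FG$
\[
\Spec(L)/H\longrightarrow\Spec(\pi_0E')/H\longrightarrow\Spec(\pi_0E)/G ,
\]
where $H$ acts trivially on $L$. All $G$-torsors over $L$ are trivial. The composite therefore consists of
\begin{itemize}
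\item a homomorphism $x\colon\pi_0E\to L$, which necessarily factors through $R_0$,
\item a homomorphism $\iota$ from $H$ to the stabiliser of $x$ in $G$, and
\item an $H$-equivariant isomorphism $x^*\widehat{\G}_0\cong\Gamma'_L$.
\end{itemize}
Since $H$ acts faithfully on $\Gamma'_L$, the map $\iota$ is injective. Lemma~\ref{lem:rigidity}, applied to $\iota(H)$, shows that $h\le n$ and that the types agree. This proves (c).

Assume (c). The algebra $\Delta$ generated by $H$ embeds in both $D(\Gamma)$ and $D(\Gamma')$. By Corollary~\ref{cor:congruence}, we have $h\equiv n \bmod \dim\Delta$. Theorem~\ref{thm:equivariant}, applied to $\iota(H)$, gives an $H$-equivariant map $E(k,\Gamma)\to E(L,\Gamma'')$. Here $\Gamma''$ has height $h$, and $H$ acts on it with the same type as on $\Gamma'$. After enlarging $L$, we may assume that it contains $k'$. By Lemma~\ref{lem:conjugate}, the target is then $H$-equivariantly equivalent to $E(L,\Gamma'_L)$. The composite
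\[
E(k,\Gamma)^{hG}\longrightarrow E(k,\Gamma)^{hH}\longrightarrow E(L,\Gamma'_L)^{hH}
\]
proves (a).

The last sentence of the theorem follows from Example~\ref{ex:pgroups}.
\end{proof}

\begin{remark}
Suppose that $h<n$. The kernel of the map $x\colon R_0\to L$ in the proof is then not the maximal ideal. Its image is a complete local noetherian domain of positive dimension, and so is uncountable. Hence there are no height-lowering ring maps into theories over countable fields, such as $\overline{\F}_p$.
\end{remark}

\section{Applications}\label{sec:applications}

We now allow arbitrary higher real K-theories $E(k,\Gamma)^{hG}$, where $k$ is perfect and $G\subseteq\Aut(k,\Gamma)$ is finite. As in the introduction, $G_p$ is a Sylow $p$-subgroup of $G\cap\Aut(\Gamma)$.

\subsection{Hurewicz images}

We first check that neither the residue field nor the rest of the group affects detection.

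\begin{lemma}\label{lem:reduction}
Let $L\supseteq k$ be a perfect field. The ring spectra
\[
E(k,\Gamma)^{hG},\qquad E(k,\Gamma)^{hG_p},\qquad E(L,\Gamma_L)^{hG_p}
\]
have the same Hurewicz kernel.
\end{lemma}

\begin{proof}
Write $P=G_p$, $E=E(k,\Gamma)$ and $E_L=E(L,\Gamma_L)$. There are ring maps $E^{hG}\to E^{hP}\to E_L^{hP}$, and we show that neither enlarges the Hurewicz kernel.

The equivariant multiplication $E^{\otimes P}\to E$ defines a norm $\pi_0E\to\pi_0E^{hP}$. The norm of $b$ has underlying class $\prod_{g\in P}gb$. If $b$ has residue $\bar b\in k$, then this class has residue $\bar b^{|P|}$. As $k$ is perfect, every element of $k$ is the residue of a class in $\pi_0E^{hP}$. The same holds over $L$.

Let $G_0=G\cap\Aut(\Gamma)$. Choose $c\in k$ with nonzero trace for the faithful action of $G/G_0$, and choose $w\in\pi_0E^{hP}$ with residue $c$. The transfer $\tr_P^G(w)$ has residue $[G_0:P]$ times the trace of $c$, which is nonzero. So it is a unit in $\pi_0E$, and hence in $\pi_0E^{hG}$. If $\alpha\in\pi_*\Sph$ is zero in $E^{hP}$, then
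\[
\alpha\cdot\tr_P^G(w)=\tr_P^G(\alpha\cdot w)=0 ,
\]
and so $\alpha$ is zero in $E^{hG}$.

Next choose a basis $\{c_i\}$ of $L$ over $k$ that contains $1$. Lift each $c_i$ to $\pi_0E_L^{hP}$, lifting $1$ to $1$. These classes define a $P$-equivariant map of $E$-modules $\bigoplus_iE\to E_L$. It is an equivalence modulo $(p,u_1,\dots,u_{n-1})$, so it exhibits $E_L$ as the $K(n)$-localisation of the sum. Projecting onto the summand indexed by $1$ gives an equivariant retraction of $E\to E_L$. Hence $\pi_*E^{hP}\to\pi_*E_L^{hP}$ is injective.
\end{proof}

\begin{theorem}\label{thm:monotone}
Let $E(k,\Gamma)^{hG}$ and $E(k',\Gamma')^{hH}$ be higher real K-theories of heights $n$ and $h$ at the prime $p$. Suppose that $h\le n$ and that $H_p$ is isomorphic to a subgroup of $G_p$. Then the Hurewicz kernel of the first is contained in that of the second.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, we may assume that $k$ and $k'$ are algebraically closed and that $G$ and $H$ are $p$-groups acting trivially on them. Theorem~\ref{thm:classification} gives a ring map
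\[
E(k,\Gamma)^{hG}\longrightarrow E(L,\Gamma'_L)^{hH}.
\]
By Lemma~\ref{lem:reduction} again, the target has the same Hurewicz kernel as $E(k',\Gamma')^{hH}$.
\end{proof}

In particular, the Hurewicz kernel depends only on the height and on the isomorphism class of $G_p$.

\subsection{Quaternionic theories}

Let $p=2$. We recall two facts about topological modular forms.

First, $L_{K(2)}\tmf$ is the higher real K-theory of the supersingular elliptic curve over $\F_4$, for a group $G_{48}$ of order $48$ \cite{behrens}. The subgroup of $G_{48}$ that fixes $\F_4$ has Sylow $2$-subgroup $Q_8$.

Second, the computation of $\pi_*\tmf$ \cite{bauer,brunerrognes} shows that $\pi_*\tmf_{(2)}\to\pi_*L_{K(2)}\tmf$ is injective, and that $\eta^3\neq0$ in $\pi_3\tmf$.

\begin{cor}\label{cor:hill}
A higher real K-theory $E^{hG}$ at the prime $2$ detects $\eta^3$ if and only if $G_2\cong Q_8$. In that case, it detects every $2$-primary element of $\pi_*\Sph$ that $\tmf$ detects.
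\end{cor}

\begin{proof}
Let $n$ be the height. If $G_2\cong Q_8$, then $n\ge2$, so Theorem~\ref{thm:monotone} applies with $L_{K(2)}\tmf$ as the second theory. By the two facts above, $E^{hG}$ detects every $2$-primary element that $\tmf$ detects, including $\eta^3$.

Otherwise $G_2$ is cyclic. Write $n=2^sr$ with $r$ odd. Then $G_2$ has order at most $2^{s+1}$, by Corollary~\ref{cor:congruence} or \cite{hewett}. Hill proves that $\eta^3$ is zero in the $C_{2^{s+1}}$-fixed points at height $n$ \cite[\S1]{hill}. By Theorem~\ref{thm:monotone}, it is zero in $E^{hG}$.
\end{proof}

\begin{example}
At every height $n\equiv2\bmod4$, the theory $E^{hQ_8}$ detects $\nu$ with its full $2$-primary order $8$, as well as $\epsilon$, $\kappa$ and $\bar\kappa^5$. It also detects all of the infinite $192$-periodic families that Behrens--Mahowald--Quigley \cite{bmq} find in the Hurewicz image of $\tmf$.
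\end{example}

\subsection{Odd primes}

Let $p$ be odd. The computation of Hopkins--Miller at height $p-1$, recorded in \cite[\S2]{nave}, shows that the fixed points under a maximal finite subgroup containing $C_p$ detect $\alpha_1\beta_1^{p-2}$ and $\beta_1^{(p-1)^2}$. Theorem~\ref{thm:monotone} carries this to all heights.

\begin{cor}
Let $E^{hG}$ be a higher real K-theory at an odd prime $p$, and suppose that $G_p$ is nontrivial. Then $E^{hG}$ detects every element detected by the $C_p$-fixed points at height $p-1$. In particular, it detects $\alpha_1\beta_1^{p-2}$ and $\beta_1^{(p-1)^2}$.
\end{cor}

\begin{proof}
The group $G_p$ contains $C_p$. By Corollary~\ref{cor:congruence}, the height is then a positive multiple of $p-1$. So Theorem~\ref{thm:monotone} applies.
\end{proof}

\end{document}
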